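\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Weight-monodromy and the singular locus]{On the weight-monodromy conjecture and the singular locus of the special fiber}
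\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Saito deduced the weight-monodromy conjecture from the standard conjectures for products of all strata of a semistable special fiber. We show that positivity is needed only on the singular locus. For the irreducible components the Lefschetz standard conjecture suffices, because hard Lefschetz on the generic fiber replaces the rest. Conversely, we show that a failure of positivity on an ample divisor would give a log variety which satisfies hard Lefschetz but not weight-monodromy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the weight-monodromy conjecture for varieties over $p$-adic fields with semistable reduction. T.~Saito \cite{SaT} and Yoshida \cite{Yo} describe how a correspondence on the generic fiber acts on the strata of the special fiber. We use the simplest one, the Lefschetz operator, to build a self-correspondence $\square$ of the strata. We give conditions under which $\square$ cuts the $E_2$-term of the weight spectral sequence out of the $E_1$-term, and the conjecture then follows.

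Let $K$ be a finite extension of $\Q_p$ with ring of integers $\mO$ and residue field $k$, and fix a prime $\ell\neq p$. Let $X$ be a projective strictly semistable scheme of relative dimension $n$ over $\mO$, with an ample class $L$. Write $Y_i$ for the irreducible components of its geometric special fiber $Y$, and put $Y_I:=\bigcap_{i\in I}Y_i$ and $Y^{(m)}:=\coprod_{|I|=m}Y_I$. The weight spectral sequence (\cite{RZ}, \cite{SaT})
\[E_1^{i,j}=\bigoplus_{s\geq\max(0,-i)}H^{j-2s}\bigl(Y^{(i+2s+1)},\Q_\ell(-s)\bigr)\Longrightarrow H^{i+j}(X_{\ol K},\Q_\ell)\]
degenerates at $E_2$. Its differential is made of the restriction maps $\rho$ and the Gysin maps $\gamma$. The \emph{weight-monodromy conjecture} is the assertion
\[\text{(WM)}\qquad N^i:E_2^{-i,w+i}\longrightarrow E_2^{i,w-i}(-i)\ \text{ is bijective for all }i\geq0\text{ and }w.\]
The hard Lefschetz theorem for $X_{\ol K}$ gives the analogous property
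\[\text{(HL)}\qquad L^r:E_2^{i,n-r-i}\longrightarrow E_2^{i,n+r-i}(r)\ \text{ is bijective for all }r\geq0\text{ and }i.\]
Both statements make sense for a polarized \emph{log variety} $Y$ (see \S\ref{logvar}), which need not be a special fiber.

We call the singular locus of $Y$ \emph{positive} if the strata $Y_I$ with $|I|\geq2$ satisfy the Lefschetz standard conjecture, and the trace form on algebraic correspondences between them is positive definite (Definition \ref{pos}). The second condition follows from the Hodge standard conjecture for the products of two such strata. Let $\Lambda$ be the dual Lefschetz operator. Our main result is the following.

\begin{ithm}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $Y$ be a polarized log variety with positive singular locus. Assume that the endomorphism $\rho\Lambda\gamma$ of $H^*(Y^{(2)})$ is algebraic, as it is when the $Y_i$ satisfy the Lefschetz standard conjecture. Then {\rm (HL)} implies {\rm (WM)}.
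\item Let $X$ be as above. Assume that the singular locus of $Y$ is positive and that the $Y_i$ satisfy the Lefschetz standard conjecture, for one $\ell$. Then the weight-monodromy conjecture holds for $X_K$ and every $\ell\neq p$. The characteristic polynomial of Frobenius on each $H^w(X_{\ol K},\Q_\ell)$ has rational coefficients independent of $\ell$.
\item Let $D$ be a smooth ample divisor of dimension $2m>0$ in a smooth projective connected variety $T$ over $\ol k$. Suppose that an algebraic class in $H^{2m}(D)$ has vanishing component $v\neq0$ with $(-1)^mv^2\in\Q_{\leq0}$. Then there is a polarized log variety which satisfies {\rm (HL)} but not {\rm (WM)}, and whose singular locus is the disjoint union of $D$ and some smooth quadrics. If $T$ is a complete intersection, all its strata satisfy the Lefschetz standard conjecture.
\end{enumerate}
\end{ithm}

In (i) and (ii) we assume neither the Hodge standard conjecture nor the equality of numerical and homological equivalence for any product involving a component $Y_i$. So the components may be arbitrary complete intersections, or products of arbitrary surfaces, where those conjectures are open. Unconditional cases of (ii) are given in \S\ref{examples}. When $T$ is a complete intersection, the hypothesis of (iii) says exactly that $D$ violates the Hodge standard conjecture. Thus a proof of (i) without the positivity hypothesis would prove the Hodge standard conjecture for every smooth hypersurface.

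We do not prove the weight-monodromy conjecture in general, even for threefolds: both hypotheses of (ii) are open for arbitrary strata.

The conjecture is known in dimension at most two \cite{RZ}, for $p$-adically uniformized varieties \cite{It}, for complete intersections in toric varieties \cite{Sc}, and when the log special fiber lifts to characteristic zero \cite{Nk}. The closest result to (i) and (ii) is Theorem 0.4 of M.~Saito \cite{SaM}. It assumes the standard conjectures for $Y^{(m)}$ and $Y^{(m)}\times Y^{(m)}$, and the equality of numerical and homological equivalence on $Y^{(m)}\times Y^{(m+1)}$, for all $m\geq1$. That paper also uses (HL), in particular in an induction on hyperplane sections (Theorem 0.3). For threefolds in which the image of $\rho$ on $H^2$ consists of algebraic classes, it gives in (2.7) a reduction to a conjecture of Lefschetz type.

The operator $\square$ is the Laplacian of Guill\'en and Navarro Aznar \cite{GN}, \S4. The new point is that its vanishing on the singular locus forces the identity $d\circ[\Lambda,d]=0$. This identity is incompatible with (HL) unless $d=0$, by an argument borrowed from symplectic Hodge theory (\cite{Ma}, \cite{Ya}). The construction for (iii) combines nodal hypersurfaces through a given subvariety, as in \cite{Th}, with a prescribed isolated singularity, as in \cite{PS}.

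\subsection*{Notation}
Varieties are over $\ol k$, and $H^*(V):=H^*(V,\Q_\ell)$. We fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ and drop Tate twists. A class or a linear map is \emph{algebraic} if it is induced by a cycle with coefficients in $\Q$. We write $[a,b]:=ab-ba$ and $\{a,b\}:=ab+ba$. Traces are ordinary traces, without signs.

\section{Review of some Lefschetz theory}

\subsection{Lefschetz operators}\label{lef}
Let $V$ be smooth projective of dimension $e$ with an ample class $L$, and let $h$ act on $H^a(V)$ by $a-e$. By hard Lefschetz \cite{De} there is a unique operator $\Lambda$ of degree $-2$ with $[L,\Lambda]=h$. This makes $H^*(V)$ an $\slt$-module. The K\"unneth projectors are algebraic. An algebraic correspondence has on each $H^a(V)$ a characteristic polynomial with rational coefficients independent of $\ell$ \cite{KM}.

The \emph{Lefschetz standard conjecture} $B(V)$ says that $\Lambda$ is algebraic. It is equivalent to the algebraicity of the inverses of the maps $L^r:H^{e-r}\to H^{e+r}$, because $\Lambda$ is a universal polynomial over $\Q$ in $L$, these inverses and the K\"unneth projectors. It does not depend on $L$. It holds for curves, surfaces, abelian varieties and complete intersections, and is stable under products (\cite{Kl1}, \S\S1.4, 2).

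Put $\sigma:=\exp(L)\exp(-\Lambda)\exp(L)$. If $x$ is primitive of degree $e-r$, then
\begin{equation}\label{weil}
\sigma\Bigl(\frac{L^jx}{j!}\Bigr)=(-1)^j\frac{L^{r-j}x}{(r-j)!}.
\end{equation}
We define a nondegenerate form on $H^*(V)$, with different degrees orthogonal, by
\[\langle x,y\rangle:=(-1)^{a(a+1)/2}\int_Vx\cup\sigma y\qquad(x,y\in H^a(V)).\]
It is $(-1)^a$-symmetric on $H^a(V)$. For a map $u:H^*(V)\to H^*(V')$ preserving the parity of degrees, define $u^\dagger$ by $\langle ux,y\rangle=\langle x,u^\dagger y\rangle$. Then $u^{\dagger\dagger}=u$. If $B(V)$ and $B(V')$ hold and $u$ is algebraic, so is $u^\dagger$.

If moreover $V\times V'$ satisfies the Hodge standard conjecture, then
\begin{equation}\label{trace}
\Tr(u^\dagger u)>0\quad\text{for every algebraic }u\neq0.
\end{equation}
This is \cite{Kl1}, Theorem 3.11. By \eqref{weil}, our form differs from the one used there by a positive rational factor on each summand of the Lefschetz decomposition. This does not affect \eqref{trace}, as these summands are algebraic and mutually orthogonal.

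\subsection{Log varieties}\label{logvar}
A \emph{log variety} will be a projective simple normal crossing variety $Y$ of pure dimension $n$ with a semistable log structure over the standard log point. Special fibers of projective strictly semistable schemes are examples. If $Y$ has no triple points, such a structure exists when the two normal bundles of each component of the double locus are dual to each other (\cite{KaF}, \S11). The weight spectral sequence of a log variety is constructed in \cite{Na}, and (WM) is conjectured in this generality (see \cite{KNU}, Conjecture 1.4).

Put $C_m:=H^*(Y^{(m)})$ for $m\geq1$ and $C_0:=0$. Let $\rho:C_m\to C_{m+1}$ be the alternating sum of restrictions, and $\gamma:C_{m+1}\to C_m$ its transpose under Poincar\'e duality. They commute with $L$ and satisfy
\begin{equation}\label{rel}
\rho^2=0,\qquad\gamma^2=0,\qquad\rho\gamma+\gamma\rho=0\ \text{ on }C_m\text{ for }m\geq2.
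\end{equation}
With a formal variable $t$, the total $E_1$-term is (\cite{SaT}, \S2.2)
\[M=\bigoplus_{m\geq1}\ \bigoplus_{s=0}^{m-1}C_mt^s,\qquad d(xt^s)=\rho x\,t^s+\gamma x\,t^{s-1},\qquad N(xt^s)=xt^{s-1}.\]
Here $t^{-1}:=0$, and $C_mt^s$ lies in the column $i=m-1-2s$. The operator $h$ acts on $E_1^{i,j}$ by $i+j-n$.

If $Y$ is the special fiber of $X$, then $L$ on $M$ is compatible with $L$ on $H^*(X_{\ol K})$ (\cite{SaT}, \S2.3). The $E_2$-terms are the graded pieces of $H^*(X_{\ol K})$ for the weights of Frobenius, so hard Lefschetz for $X_{\ol K}$ gives (HL).

\begin{definition}\label{pos}
The singular locus of a polarized log variety $Y$ is \emph{positive} if $B(Y_I)$ holds for $|I|\geq2$, and \eqref{trace} holds for $V=Y_I$ and $V'=Y_J$ whenever $|I|,|J|\geq2$.
\end{definition}

\section{A self-correspondence of the strata}

Throughout this section $Y$ is a polarized log variety.

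\subsection{The Laplacian}
Let $u$ be an endomorphism of a finite-dimensional $\slt$-module with $[L,u]=0$ and $[h,u]=u$. Put $u':=[\Lambda,u]$. Then $u$ is a highest weight vector of weight one, so
\begin{equation}\label{doublet}
[L,u']=u,\qquad[\Lambda,u']=0,\qquad\sigma^{-1}u\sigma=u'.
\end{equation}
This applies to $\rho$, $\gamma$ and $d$. Taking the bracket of \eqref{rel} with $\Lambda$ gives $\{\rho,\rho'\}=0$ and
\begin{equation}\label{rel2}
\rho'\gamma+\rho\gamma'+\gamma'\rho+\gamma\rho'=0\quad\text{on }C_m\text{ for }m\geq2.
\end{equation}

\begin{lemma}\label{adj}
We have $\rho^\dagger=\gamma'$ and $\gamma^\dagger=-\rho'$.
\end{lemma}

\begin{proof}
By \eqref{doublet}, $\int\rho x\cup\sigma y=\int x\cup\gamma\sigma y=\int x\cup\sigma\gamma'y$. In the same way $\int\gamma x\cup\sigma y=\int x\cup\sigma\rho'y$. The map $\rho$ preserves the degree $a$, while $\gamma$ raises it by two and so changes the sign $(-1)^{a(a+1)/2}$.
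\end{proof}

Define $N^-(xt^s):=(s+1)(m-1-s)\,xt^{s+1}$ for $x\in C_m$. Then $[N,N^-]$ acts on the column $i$ by $i$. So $N$ and $N^-$ generate a second action of $\slt$ on $M$, commuting with the first. Its isotypic components are the spaces $\bigoplus_sC_mt^s$. The differential $d$ is a highest weight vector of weight one for both actions.

\begin{definition}
Put $d^*:=-[\Lambda,[N^-,d]]$ and $\square:=dd^*+d^*d$.
\end{definition}

\begin{proposition}\label{lap}
The operator $\square$ commutes with $d$ and with both actions of $\slt$. It is given by endomorphisms $\square_m$ of the $C_m$, which commute with $\rho,\gamma,\rho',\gamma'$. For $m\geq2$,
\begin{equation}\label{formula}
\square_m=\frac{m+1}{2}\bigl(\rho^\dagger\rho+\gamma\gamma^\dagger\bigr)+\frac{m-1}{2}\bigl(\gamma^\dagger\gamma+\rho\rho^\dagger\bigr).
\end{equation}
\end{proposition}

\begin{proof}
From $d^2=0$ we get $[d,\square]=0$. Taking brackets of $d^2=0$ with $\Lambda$ and $N^-$ gives $\{d,d'\}=0$ and $\{d,[N^-,d]\}=0$. Hence
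\[[L,\square]=-\{d,[N^-,d]\}=0,\qquad[N,\square]=-\{d,d'\}=0.\]
As $\square$ has weight zero for both actions, it commutes with both. By Schur's lemma, $\square(xt^s)=(\square_mx)t^s$ for $x\in C_m$. The components of $[d,\square]=0$ show that the $\square_m$ commute with $\rho$ and $\gamma$, hence with $\rho'$ and $\gamma'$.

For $x\in C_m$, the definitions give
\[d^*(xt^s)=-(s+1)\,\rho'x\,t^{s+1}+(m-1-s)\,\gamma'x\,t^s.\]
Taking $s=0$ and using $\{\rho,\rho'\}=0$, we find
\[\square_m=m\gamma'\rho-\gamma\rho'+(m-1)\rho\gamma'.\]
Now subtract $\frac{m-1}{2}$ times \eqref{rel2} and apply Lemma \ref{adj}.
\end{proof}

Let $M^0\subset M$ be the generalized kernel of $\square$, and let $e_m$ be the spectral projector of $C_m$ onto the generalized kernel of $\square_m$. Then $M^0=\bigoplus e_mC_mt^s$ is a direct summand of $M$, compatibly with $d$ and with both actions of $\slt$. On the complementary summand $\square$ is invertible and homotopic to zero, so that summand is acyclic. Therefore
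\begin{equation}\label{E2}
E_2=H(M^0,d).
\end{equation}

\begin{corollary}\label{crit}
If $d=0$ on $M^0$, then {\rm (WM)} holds.
\end{corollary}

\begin{proof}
In this case $E_2=M^0$ is a module for the second $\slt$, whose weight is the column index.
\end{proof}

\subsection{A consequence of hard Lefschetz}

\begin{lemma}\label{key}
Let $W$ be a finite-dimensional $\slt$-module, and $d$ an endomorphism with $d^2=0$, $[L,d]=0$ and $[h,d]=d$. Assume that $L^r$ maps the weight $-r$ part of $H(W,d)$ bijectively onto the weight $r$ part, for all $r\geq0$. If $dd'=0$, then $d=0$.
\end{lemma}

\begin{proof}
Put $Z:=\Ker d\cap\Ker d'$. By \eqref{doublet} it is an $\slt$-submodule.

Following \cite{Ya}, we show that $Z\to H(W,d)$ is surjective. By assumption $H(W,d)$ is generated under $L$ by classes $[x]$ of weight $-r\leq0$ with $L^{r+1}[x]=0$. Write $L^{r+1}x=dy$ with $y$ of weight $r+1$, and then $y=L^{r+1}z$ with $z$ of weight $-r-1$. The cocycle $x-dz$ has weight $-r$ and is killed by $L^{r+1}$. Hence it is killed by $\Lambda$, and so by $d'=\Lambda d-d\Lambda$. Thus $[x]$ comes from $Z$.

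It follows that $\Ker d=Z+\im d$. Since $d'd=-dd'=0$, we have $\im d\subset Z$. So $\Ker d=Z$ is an $\slt$-submodule, and $h$ has trace zero on $\Ker d$ and on $W/\Ker d$. As $d$ raises weights by one, the trace of $h$ on $\im d$ is $\dim\im d$. Its trace on $H(W,d)$ is therefore $-\dim\im d$. By the assumption this trace is zero.
\end{proof}

\section{Proof of the main results}

\subsection{From hard Lefschetz to weight-monodromy}
Assume the hypotheses of part (i) of the Theorem. Let $A$ be the $\Q$-algebra of algebraic endomorphisms of $\bigoplus_{m\geq2}C_m$. It is stable under $\dagger$, and $\Tr(u^\dagger u)>0$ for $0\neq u\in A$. In particular a self-adjoint $u\in A$ with $u^2=0$ is zero. Applying this to the powers $u^{2^j}$, we see that every self-adjoint nilpotent element of $A$ is zero.

\begin{lemma}\label{semis}
For $m\geq2$, the operators $\square_m$ and $e_m$ are self-adjoint elements of $A$, and $\square_me_m=0$.
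\end{lemma}

\begin{proof}
By \eqref{formula}, $\square_m$ is self-adjoint. The only terms of \eqref{formula} which pass through $C_1$ occur for $m=2$. Their sum is a rational multiple of
\[\gamma^\dagger\gamma+\rho\rho^\dagger=2\rho\Lambda\gamma-\Lambda\rho\gamma-\rho\gamma\Lambda,\]
which is algebraic by hypothesis. So $\square_m\in A$. Its characteristic polynomial is rational, hence $e_m\in\Q[\square_m]$. Finally $\square_me_m$ is self-adjoint and nilpotent.
\end{proof}

\begin{proposition}\label{ddzero}
We have $dd'=0$ on $M^0$.
\end{proposition}

\begin{proof}
Let $m\geq3$. The maps $\rho,\gamma,\rho^\dagger,\gamma^\dagger$ with source $C_m$ belong to $A$. By \eqref{formula}, the number $\Tr(\square_me_m)=0$ is a combination with positive coefficients of the four numbers $\Tr((ue_m)^\dagger ue_m)$, where $u$ runs through these maps. Hence all four $ue_m$ vanish, that is,
\begin{equation}\label{van3}
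\rho e_m=\gamma e_m=\rho'e_m=\gamma'e_m=0\qquad(m\geq3).
\end{equation}
Taking adjoints for $m=3$, we obtain
\begin{equation}\label{van2}
\rho e_2=e_3\rho=(\gamma'e_3)^\dagger=0,\qquad\rho'e_2=e_3\rho'=-(\gamma e_3)^\dagger=0.
\end{equation}
By \eqref{van2}, the equation $\square_2e_2=0$ becomes $(\rho\gamma'-\rho'\gamma)e_2=0$, while \eqref{rel2} becomes $(\rho\gamma'+\rho'\gamma)e_2=0$. Therefore
\begin{equation}\label{vanmid}
\rho\gamma'e_2=0.
\end{equation}
Now for $x\in e_mC_m$,
\[dd'(xt^s)=\rho\rho'x\,t^s+(\rho\gamma'+\gamma\rho')x\,t^{s-1}+\gamma\gamma'x\,t^{s-2},\]
where negative powers of $t$ are zero. For $m\geq3$ this vanishes by \eqref{van3}. For $m=2$ we have $s\leq1$, and it vanishes by \eqref{van2} and \eqref{vanmid}. For $m=1$ we have $s=0$, and $\rho\rho'x=0$ by \eqref{van2}, because $\rho'x\in e_2C_2$.
\end{proof}

If (HL) holds, then by \eqref{E2} and Proposition \ref{ddzero} we can apply Lemma \ref{key} to $W=M^0$. Thus $d=0$ on $M^0$, and (WM) holds by Corollary \ref{crit}. This proves part (i) of the Theorem.

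\begin{remark}
The operator $\rho\Lambda\gamma$ commutes with a power of Frobenius. Suppose that the Tate conjecture holds for $Y^{(2)}\times Y^{(2)}$, for instance that $Y^{(2)}$ consists of quadrics. Then $\rho\Lambda\gamma$ is a $\Q_\ell$-linear combination of elements of $A$. As the trace form on $A$ is nondegenerate, it is algebraic as soon as $\Tr(\rho\Lambda\gamma\,u)\in\Q$ for all $u\in A$. These traces are intersection numbers of motivated cycles in the sense of \cite{An}. In this case their rationality is all that part (i) requires of the components.
\end{remark}

\subsection{Independence of $\ell$}
Assume the hypotheses of part (ii). We indicate the prime by a subscript.

\begin{lemma}
If $B(V)$ holds for $\ell$, then a single cycle induces $\Lambda$ for all $\ell'\neq p$.
\end{lemma}

\begin{proof}
Let $\theta$ be a cycle inducing the inverse of $L^r:H^{e-r}_\ell\to H^{e+r}_\ell$, and let $b:=\dim H_\ell^{e-r}$. By \cite{KM}, $\theta L^r$ has characteristic polynomial $(T-1)^b$ on $H^{e-r}_{\ell'}$ for every $\ell'$. Hence $\sum_{i<b}(1-\theta L^r)^i\theta$ induces the inverse of $L^r$ for every $\ell'$. The K\"unneth projectors are also induced by cycles independent of $\ell'$ \cite{KM}. We conclude by the universal formula for $\Lambda$ recalled in \S\ref{lef}.
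\end{proof}

All strata of $Y$ satisfy $B$. So each $\square_m$, including $\square_1$, is induced by one cycle for all $\ell'$. Its characteristic polynomial is rational and independent of $\ell'$, so the same holds for $e_m$: it is induced by one cycle for all $\ell'$. By \cite{KM}, the dimension of each bigraded piece of $M^0_{\ell'}$ is independent of $\ell'$, and so are the traces of the powers of Frobenius on it, which are rational.

By the proof of part (i), $\dim M^0_\ell=\dim H^*(X_{\ol K},\Q_\ell)$. As $K$ has characteristic zero, the Betti numbers of $X_{\ol K}$ do not depend on the prime. Hence, by \eqref{E2},
\[\dim M^0_{\ell'}=\dim H^*(X_{\ol K},\Q_{\ell'})=\dim H(M^0_{\ell'},d).\]
So $d=0$ on $M^0_{\ell'}$ and $E_{2,\ell'}=M^0_{\ell'}$. Together with Corollary \ref{crit}, this proves part (ii) of the Theorem.

\subsection{Examples}\label{examples}
The Hodge standard conjecture for abelian varieties follows from the Hodge conjecture for CM abelian varieties by \cite{Mi}, and the latter is proved in the recent preprint \cite{OA}. We use this only in cases (b) and (c) below.

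\begin{corollary}\label{ex}
Assume that each $Y_i$ satisfies $B$; for instance, it is a product of curves, surfaces, abelian varieties and complete intersections. Then the conclusions of part {\rm (ii)} hold in each of the following cases.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The connected components of the $Y_I$ with $|I|\geq2$ are projective spaces or smooth quadrics.
\item These components are abelian varieties, projective spaces or smooth quadrics.
\item $n=3$, and each double surface is rationally dominated by a product of two curves.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) the cohomology has a basis of algebraic classes, and $\langle\,,\rangle$ is positive definite on their $\Q$-span. So \eqref{trace} is clear.

For (b) and (c), it suffices to write the cohomology as an orthogonal sum of algebraic summands, each isometric by algebraic maps, up to a positive rational factor, to an algebraic summand of the cohomology of a polarized abelian variety. In case (b) this is immediate. In case (c) we use the Lefschetz decomposition. The summands spanned by algebraic classes are positive definite by the Hodge index theorem. The $H^1$ of a surface embeds into the $H^1$ of a hyperplane section, which is the $H^1$ of its Jacobian. There remains the orthogonal complement of the divisor classes in $H^2(S)$, for $S$ dominated by $C\times C'$. Pull-back embeds it into $H^1(C)\otimes H^1(C')$, multiplying the form by the degree. The latter space lies in the primitive $H^2$ of the product of the two Jacobians.
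\end{proof}

\begin{corollary}
Let $p$ be odd. Let $X$ be regular, projective and flat over $\mO$ of relative dimension $n\geq2$, with geometric special fiber smooth outside finitely many ordinary double points. If the blow-up $\wt Y$ of the special fiber at these points satisfies $B$, then $X_K$ satisfies the weight-monodromy conjecture.
\end{corollary}

\begin{proof}
We may replace $K$ by a finite extension. Near a double point, $X$ is \'etale locally $q(x)=\varpi$, with $q$ a nondegenerate quadratic form and $\varpi$ a uniformizer. Adjoin $\sqrt\varpi$ and blow up these points. The result is strictly semistable. Its special fiber is the union of $\wt Y$ and quadrics $q(x)=z^2$, meeting along the quadrics $q(x)=0$. Now apply Corollary \ref{ex}(a).
\end{proof}

\subsection{The converse}
Let $D\subset T$ be as in part (iii). Put $\mM:=\mO_T(D)$ and $\mu:=c_1(\mM)$, and let $f$ be the section of $\mM$ defining $D$. By hard Lefschetz, $H^{2m}(D)$ is the orthogonal sum of $H^{2m}(T)$ and the vanishing cohomology. Let $\alpha$ be the given algebraic class, with vanishing component $v$. After scaling we may assume that $2v^2\in\Z$.

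\begin{lemma}\label{smoothing}
There is a smooth connected subvariety $Z\subset D$ of dimension $m$ with $[Z]=a\alpha+b\mu^m$, where $0\neq a\in\Z$ and $b\in\Q$.
\end{lemma}

\begin{proof}
This is Kleiman's smoothing argument \cite{Kl2}. The Chern character is an isomorphism modulo torsion, so some $\xi\in K_0(D)$ has $\ch(\xi)=a_0\alpha$ with $a_0$ a positive integer. Adding to $\xi$ a sum of powers of $\mM$, we get the class of a vector bundle of rank $q\geq m$. Let $E$ be its twist by a high power of $\mM$. Then $E$ is ample, its sections generate $1$-jets, and $c_m(E)=\pm(m-1)!\,a_0\alpha+b\mu^m$.

Let $Z$ be the locus where $q-m+1$ general sections of $E$ are linearly dependent. Its class is $c_m(E)$. The rank drops by two only in codimension $2(m+1)>\dim D$, hence nowhere. So $Z$ is isomorphic to the zero scheme of a general section of $E\boxtimes\mO(1)$ on $D\times\PP^{q-m}$. This is smooth of dimension $m$, since the sections generate $1$-jets. It is connected, since the bundle is ample and $m\geq1$ \cite{FL}.
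\end{proof}

Put $r:=-2(-1)^ma^2v^2$. By assumption this is a nonnegative integer.

Let $\pi:P\to T$ be the $\PP^1$-bundle which compactifies the total space of $\mM^{-1}$. Let $T_0=\{\tau_0=0\}$ be its zero section and $T_\infty=\{\tau_\infty=0\}$ its section at infinity. Their normal bundles are $\mM^{-1}$ and $\mM$, and $[T_\infty]=[T_0]+\pi^*\mu$. Put $\ol Z:=\pi^{-1}(Z)$ and $U:=P\setminus(T_0\cup\ol Z)$. For a large integer $e$, let $Y_0\subset P$ be the zero scheme of
\[F=\tau_\infty^{e}f+\tau_0^{e-1}\tau_\infty f_1+\tau_0^{e}f_2,\]
where $f_1\in H^0(\mI_Z\otimes\mM^{e})$ and $f_2\in H^0(\mI_Z\otimes\mM^{e+1})$ are general. It contains $\ol Z$ and meets $T_0$ transversally in $D$. So $Y_0$ is smooth along $D$, and the normal bundle of $D$ in $Y_0$ is $\mM^{-1}|_D$.

\begin{lemma}
For $e$ large, $Y_0$ is smooth outside a finite subset of $\ol Z\setminus T_0$ with at least $r$ points. At each of these there are local coordinates on $P$ with $F=\sum_{i=0}^mx_iy_i$ and $\ol Z=\{x_0=\dots=x_m=0\}$.
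\end{lemma}

\begin{proof}
The linear system spanned by the sections $F$ embeds $U$ into a projective space. So $Y_0\cap U$ is smooth by Bertini's theorem.

On $\ol Z$, the singular points of $Y_0$ are the zeros of the normal derivative $dF$. This is a section of the bundle $\pi^*(\mathcal N_{Z/T}^\vee\otimes\mM)(eT_\infty)$, whose rank $m+1$ equals $\dim\ol Z$. It does not vanish on $T_0$. Away from $T_0$, the contributions of $f_1$ and $f_2$ generate $1$-jets, so the zeros are transversal. Their number is the top Chern class, which is $e^{m+1}\mu^m\cdot Z+O(e^m)$. At a zero, write $F=\sum x_iy_i$ with $x_0,\dots,x_m$ local equations of $\ol Z$. Transversality says that the $y_i$ restrict to local coordinates on $\ol Z$.
\end{proof}

Let $Y_1$ be the blow-up of $Y_0$ at all its singular points. It is smooth. The exceptional divisors $Q_1,Q_2,\dots$ are smooth quadrics of dimension $2m$ with normal bundle $\mO(-1)$. The strict transform $\wt Z$ of $\ol Z$ meets $D$ transversally in $Z$, and meets $Q_i$ transversally in a linear space $\Pi_i\cong\PP^m$.

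\begin{lemma}\label{coh}
For $j\leq2m$, the space $H^j(Y_1)$ is spanned by $\pi^*H^j(T)$, by the Gysin images of $H^{j-2}(D)$ and of the $H^{j-2}(Q_i)$, and, if $j=2m$, by $[\wt Z]$.
\end{lemma}

\begin{proof}
Deligne's weak Lefschetz theorem (\cite{Ka}, Corollary A.5) says the following. If $U$ is smooth and quasi-finite over a projective space, restriction to a general hyperplane section is bijective on $H^j$ for $j<\dim U-1$. Here $\dim U=2m+2$, and $\ol Z$ has codimension $m+1$ in $P$. So for $j\leq2m$,
\[H^j(T)\cong H^j(P\setminus T_0)\cong H^j(U)\cong H^j(Y_0\cap U).\]
The complement of $Y_0\cap U$ in $Y_1$ is $R:=\wt Z\cup R'$, where $R':=D\sqcup\coprod_iQ_i$. Hence $H^j(Y_1)$ is spanned by $\pi^*H^j(T)$ and the image of the Borel--Moore homology $H_i(R)$, where $i=4m+2-j\geq2m+2$. Consider the exact sequence
\[H_i(R')\longrightarrow H_i(R)\longrightarrow H_i(\wt Z\setminus R').\]
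As $\wt Z$ is irreducible of dimension $m+1$, the last group is zero for $i>2m+2$. For $i=2m+2$ it is spanned by the fundamental class.
\end{proof}

For $1\leq i\leq r$, let $Q_i'$ be a smooth quadric having $Q_i$ as a hyperplane section. Let $Y$ be obtained from $Y_1$ by gluing $T$ along $D$, and $Q'_i$ along $Q_i$ for $i\leq r$. Nothing is glued along the other $Q_i$. There are no triple points, and the two normal bundles of each double component are dual to each other.

For $c$ large, the line bundle $(\pi^*\mM(T_\infty))^{c}\otimes\mO(-\sum_iQ_i)$ is ample on $Y_1$. It restricts to $\mM^c$ on $D$ and to $\mO(1)$ on $Q_i$. So it glues with $\mM^c$ on $T$ and $\mO(1)$ on the $Q_i'$ to an ample line bundle on $Y$, with class $L$. Thus $Y$ is a polarized log variety of dimension $n=2m+1$.

\begin{proposition}
The log variety $Y$ satisfies {\rm (HL)} but not {\rm (WM)}.
\end{proposition}

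\begin{proof}
Let $V\subset H^{2m}(Y^{(2)})$ be the image of $\rho$. As there are no triple points,
\[E_2^{-1,2m+2}=V^\perp,\qquad E_2^{1,2m}=H^{2m}(Y^{(2)})/V,\]
and $N$ is induced by the identity. Let $\eta$ be the hyperplane class of a quadric, and put
\[V_0:=H^{2m}(T)|_D\oplus\bigoplus_{i\leq r}\Q_\ell\,\eta^m|_{Q_i}.\]
This subspace is nondegenerate, and it is the image of the cohomology of $T$ and the $Q_i'$. By weak Lefschetz, every generator in Lemma \ref{coh} other than $[\wt Z]$ also restricts into $V_0$. The component of the restriction of $[\wt Z]$ orthogonal to $V_0$ is
\[z=(av,\delta_1,\dots,\delta_r),\qquad\delta_i:=[\Pi_i]-\tfrac12\eta^m.\]
So $V=V_0\oplus\Q_\ell z$, and $z\neq0$. We have $\delta_i^2=(-1)^m/2$, hence
\[z^2=a^2v^2+(-1)^mr/2=0.\]
Thus $z\in V\cap V^\perp$ is a nonzero element of $\Ker N$, and (WM) fails.

We turn to (HL). By the weak and hard Lefschetz theorems, $\rho$ is surjective onto $H^j(Y^{(2)})$ for $j\neq2m$. So the columns $i=\pm1$ of $E_2$ are concentrated in total degree $n$, where there is nothing to prove. The column $i=0$ is $\Ker\rho/\im\gamma$, which is self-dual under $\int_{Y^{(1)}}$. It remains to show, for $j\leq2m$, that the pairing $\int xx'L^{n-j}$ on $E_2^{0,j}$ is nondegenerate. For $j=0$ this holds because $L$ is ample. Let $j\geq1$.

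Take an element of $\Ker\rho$ and write its component on $Y_1$ as in Lemma \ref{coh}. The coefficient of $[\wt Z]$ is zero, because $z\neq0$. Modulo $\im\gamma$ we can remove the Gysin images from $D$ and from the $Q_i$ with $i\leq r$. The components on $T$ and on the $Q_i'$ are then determined by weak Lefschetz. Hence $E_2^{0,j}$ is a quotient of
\[H^j(T)\oplus\bigoplus_{i>r}H^{j-2}(Q_i),\]
where $x\in H^j(T)$ gives $\pi^*x$ on $Y_1$, $x$ on $T$, and $0$ on the $Q_i'$.

These summands are mutually orthogonal, since $\pi^*x$ restricts to zero on the $Q_i$. On $H^{j-2}(Q_i)$ the pairing is $-\int_{Q_i}yy'\eta^{n-j+1}$. On $H^j(T)$ it is
\[(e+1)(2c)^{n-j}\int_Txx'\mu^{n-j},\]
because $[Y_0]+[T_0]=(e+1)[T_\infty]$ in $P$. Both pairings are nondegenerate by hard Lefschetz. This proves (HL).
\end{proof}

Finally let $T$ be a complete intersection. By Lemma \ref{coh} and weak Lefschetz, the cohomology of every stratum of $Y$ below its middle degree is spanned by algebraic classes. In a basis of such classes the Lefschetz pairing has an invertible rational matrix. The inverse matrix defines a cycle inducing the inverse of the corresponding power of $L$. So all strata satisfy $B$. This proves part (iii) of the Theorem.

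\end{document}
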